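\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\allowdisplaybreaks
\newcommand{\rn}{{\mathbb R^n}}
\newcommand{\cm}{\mathcal M}
\newcommand{\ca}{\mathcal A}
\newcommand{\cn}{\mathcal N}
\newcommand{\cq}{\mathcal Q}
\newcommand{\cp}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\ls}{\lesssim}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{\Large\bf A Sharp Two-Weight Boundedness Criterion and Its Converse
\footnotetext{2020 {\it Mathematics Subject Classification}.
Primary 42B25; Secondary 42B20, 42B35, 46E30.
\endgraf{\it Key words and phrases}. two-weight inequality, good-$\lambda$
inequality, self-improvement, testing condition, Orlicz bump, Lorentz space.}}
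\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1.2cm}

\begin{center}
\begin{minipage}{13cm}\small
{\bf Abstract.} Suppose that, on every ball of $\rn$, a function $F$ splits into
a part controlled by $f$ and a part obeying a reverse H\"older bound with
exponent $p_3$. S.~Yang and Z.~Yang derived from this the estimate
$\|F\|_{L^q_\omega}\ls\|f\|_{L^p_v}$ when $q<p_3$, $\omega\in RH_s$ for some
$s>(p_3/q)'$, and $(\omega,v)$ satisfies an Orlicz bump condition. This article
characterizes the pairs of weights for which such a criterion is valid, by a
testing condition for the strong type and a one-sided bump condition for the
weak type. No reverse H\"older or doubling property of $\omega$ is needed.
When $p_3<\infty$, the criterion improves itself and holds at and beyond
$q=p_3$, and we find the sharp order of the gain. When $p_3=\infty$ and the
splitting has no error term, the correct bumps are $L\exp(A\sqrt{\log L})$,
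and logarithmic bumps do not suffice. Applications to sparse bounds, weighted
Lorentz spaces, and Lorentz--Morrey spaces are given.
\end{minipage}
\end{center}

\section{Introduction}\label{s1}

Many estimates in harmonic analysis and elliptic equations are proved by
splitting a function, ball by ball, into a small part and a regular part.
This method goes back to Caffarelli and Peral \cite{cp98} and was turned into
general boundedness criteria by Auscher et al.\ \cite{acdh}, Shen \cite{sh05},
and Auscher and Martell \cite{am07}. A two-weight criterion for pairs of
functions was given by S.~Yang and Z.~Yang \cite{yy}.

In this article, we determine which two-weight estimates follow from the
hypotheses of \cite{yy}. We describe the level sets of the functions satisfying
these hypotheses, show that the description is attained, and deduce necessary
and sufficient conditions on the weights. Some definitions are needed first.

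\begin{definition}\label{d1}
Let $E$ be a ball or a cube, and let $h$ be measurable.
\begin{itemize}
\item[(i)] For $a\in(0,\infty]$, put $\|h\|_{a,E}:=(\fint_E|h|^a\,dx)^{1/a}$,
read as the essential supremum if $a=\infty$. For $\gamma\in[0,1)$, put
$\cm_\gamma(h)(x):=\sup_{B\ni x}|B|^\gamma\|h\|_{1,B}$, where $B$ runs over
balls, and $\cm:=\cm_0$.
\item[(ii)] A \emph{weight} is a non-negative locally integrable function.
For $a,s\in(1,\infty)$, we write $\omega\in A_a$ if
$\|\omega\|_{1,Q}\|\omega^{-1}\|_{1/(a-1),Q}\le C$, and $\omega\in RH_s$ if
$\|\omega\|_{s,Q}\le C\|\omega\|_{1,Q}$, uniformly over cubes $Q$.
\item[(iii)] A \emph{Young function} is a convex increasing bijection $\Psi$ of
$[0,\infty)$ with $\Psi(y)/y\to\infty$ as $y\to\infty$. Put
$$\|h\|_{\Psi,Q}:=\inf\Big\{\mu>0:\ \fint_Q\Psi(|h|/\mu)\,dx\le1\Big\},\qquad
\cm_\Psi(h)(x):=\sup_{Q\ni x}\|h\|_{\Psi,Q}.$$
Besides powers, we use the Young functions
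$\Gamma_A(y):=y\exp(A\sqrt{\log(e+y)})$, $A>0$.
\item[(iv)] For $q\in(0,\infty)$ and $t\in(0,\infty]$, the \emph{weighted Lorentz
quasi-norm} $\|h\|_{L^{q,t}_\omega}$ is $q^{1/t}$ times the $L^t(d\lambda/\lambda)$
quasi-norm of $\lambda\,\omega(\{|h|>\lambda\})^{1/q}$. Thus
$L^{q,q}_\omega=L^q_\omega$.
\end{itemize}
\end{definition}

From now on we fix $\gamma\in[0,1)$, $p_2\in(0,\infty)$, $0<p_1<p_3\le\infty$,
and a finite $p_0\in[p_1,p_3]$. We write
$$F^\star:=[\cm(|F|^{p_1})]^{1/p_1},\qquad
G_f:=[\cm_\gamma(|f|^{p_2})]^{1/p_2},\qquad p_2^*:=\frac{p_2}{1-\gamma}.$$

\begin{definition}\label{d2}
Let $K\ge1$, $\epsilon\ge0$, and $f\in L^{p_2}_{\rm loc}(\rn)$. The class
$\ca_{K,\epsilon}(f)$ consists of all $F\in L^{p_1}_{\rm loc}(\rn)$ with two
properties. First, for each ball $B$ there are measurable $F_B$ and $R_B$ with
$|F|\le|F_B|+|R_B|$ on $B$ and
\begin{align}
\|R_B\|_{p_3,B}&\le K\Big(\inf_BF^\star+\inf_BG_f\Big),\label{h1}\\
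\|F_B\|_{p_1,B}&\le\epsilon\inf_BF^\star+\inf_BG_f.\label{h2}
\end{align}
Second,
\begin{equation}\label{h3}
\sup_{R\ge1}R^{n/p_0}\|F\|_{p_1,B(0,R)}<\infty.
\end{equation}
\end{definition}

Once $f$ is multiplied by a constant, \eqref{h1} and \eqref{h2} are the
hypotheses (1.4) and (1.5) of \cite{yy}. The main results of that article are a
weighted good-$\lambda$ inequality and the following consequence of it. Let
$\max\{p_1,p_2\}<q<p_3$, $1/p=1/q+\gamma/p_2$, and $p>p_2$, and let $\Phi$ be a
doubling Young function with
\begin{equation}\label{bp}
\int_1^\infty\Big[\frac{y^{(p/p_2)'}}{\Phi(y)}\Big]^{p/p_2-1}\frac{dy}y<\infty.
\end{equation}
Then $\|F\|_{L^q_\omega}\ls\|f\|_{L^p_v}$ for small $\epsilon$, provided that
\begin{equation}\label{old}
\omega\in RH_s\ \text{ for some }s>\Big(\frac{p_3}q\Big)'\quad\text{and}\quad
\sup_B\|\omega\|_{1,B}\|v^{-p_2/p}\|_{\Phi,B}^{q/p_2}<\infty.
\end{equation}

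\begin{remark}
Condition \eqref{h3} is qualitative: the value of the supremum enters no
estimate. It is not listed in \cite{yy}, but some such condition is needed,
because $F\equiv1$ and $f\equiv0$ satisfy \eqref{h1} and \eqref{h2}. It holds if
$F\in L^{p_0}(\rn)$. It also follows from the finiteness which the absorption
step in \cite{yy} requires. Indeed, a non-zero $\omega\in RH_s$ satisfies
$\omega(B(0,R))\gtrsim R^{n/s'}$ for $R\ge1$, so
$\sup_{\lambda\le1}\lambda^q\omega(\{F^\star>\lambda\})<\infty$ gives \eqref{h3}
with $p_0=\max\{p_1,qs'\}$.
\end{remark}

The restrictions on $q$ and $\omega$ in \eqref{old} are the customary ones.
They occur in \cite[Theorem 3.1]{am07}, where $s=(p_3/q)'$ is also allowed
because the classes $RH_s$ are open-ended. Shen's criterion for an individual
weight \cite[Theorem 2.1]{sh20} assumes a Muckenhoupt condition and stays below
the upper exponent, and the strict range is still the one used in \cite{sz}.
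On the value $q=p_3$, see Remark \ref{r-am} below.

General weights are usually handled by sparse domination. The principles of
Bernicot et al.\ \cite{bfp} and Lerner et al.\ \cite{llo} use information that
relates the splittings on different balls, such as a Cotlar-type inequality or a
bound for a sharp maximal operator. Definition \ref{d2} contains no such
information. Sparse bounds can also be recovered from one-weight estimates, but
only away from the endpoint exponents (see the introduction of \cite{ll}). For
sparse operators themselves much more is known, including the recent solution of
the $C_p$ conjecture by Lerner and Ombrosi \cite{lo}. We know of no earlier
necessary and sufficient condition for the two-weight criterion.

Our replacement for the good-$\lambda$ inequality involves no weight.

\begin{definition}\label{d3}
Let $\delta>0$ and $\Omega\subset\rn$. A measurable set $E$ is
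\emph{$\delta$-thin in $\Omega$} if it is covered by pairwise disjoint cubes
$Q\subset\Omega$, each satisfying $|E\cap Q|\le\delta|Q|$.
\end{definition}

Three cases have different answers:
$$\text{(I) }p_3<\infty;\qquad\text{(II) }p_3=\infty,\ \epsilon>0\text{ allowed};
\qquad\text{(III) }p_3=\infty,\ \epsilon=0.$$
In each case the level sets are governed by an increasing bijection $\Theta$ of
$[1,\infty)$. Our main results are the next four theorems.

\begin{theorem}\label{t1}
There is a $c_1>0$, depending only on $n,p_1,p_3$, with the following property.
Let $K\ge1$ and put
\begin{itemize}
\item[\rm(I)] $\Theta(y):=y^\rho$ with $\rho:=p_3+c_1K^{-p_3}$;
\item[\rm(II)] $\Theta(y):=y^\rho$ with any $\rho\in(p_0,\infty)$;
\item[\rm(III)] $\Theta(y):=\exp(\theta\log^2y)$ with $\theta:=c_1/\log(2K)$.
\end{itemize}
There are positive constants $\epsilon_0,c,C$, depending only on
$n,p_1,p_3,K,\Theta$, such that, if $\epsilon\le\epsilon_0$ (and $\epsilon=0$ in
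Case {\rm(III)}), then, for any $F\in\ca_{K,\epsilon}(f)$ and $\lambda>0$,
$$\{F^\star>\lambda\}=\bigcup_{l=0}^\infty E_l,\quad\text{where $E_l$ is }
\frac{C}{\Theta(2^l)}\text{-thin in }\{G_f>c2^{-l}\lambda\}.$$
\end{theorem}

The local estimate behind Theorem \ref{t1} is the usual one
\cite{am07,sh05,sh20}. Instead of integrating it against a weight and absorbing,
we follow each point through lower and lower level sets of $F^\star$ until $G_f$
becomes large. The gain $\rho>p_3$ comes from treating many consecutive levels
at once and using the best of them. It is a self-improvement of the kind found
by Gehring \cite{ge}, whose lemma corresponds to $F_B=0$.

The next theorem shows that these profiles occur, with the same order of
dependence on $K$ in Cases (I) and (III).

\begin{theorem}\label{t2}
Let $p_1<p_2^*$. There is a $C_1\ge1$, depending only on $n,p_1,p_3$, with the
following property. Assume, according to the case, that
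\begin{itemize}
\item[\rm(I)] $\Theta(y)=y^\rho$, $\rho>p_3$,
$K\ge C_1[1+(\rho-p_3)^{-1}]^{1/p_3}$, and $\epsilon\ge0$;
\item[\rm(II)] $\Theta(y)=y^\rho$, $\rho\ge p_1+1$, $K\ge C_1$, and
$\epsilon\ge C_12^{-\rho/p_1}$;
\item[\rm(III)] $\Theta(y)=\exp(\theta\log^2y)$, $\theta>0$,
$K\ge C_1e^{p_1/(2\theta)}$, and $\epsilon=0$.
\end{itemize}
Let $f\in L^{p_2}_{\rm loc}(\rn)$, $T\ge1$, and let $J\subset\mathbb Z$ be finite.
For $j\in J$, let $E_j$ be $1/\Theta(T)$-thin in $\{G_f>2^j\}$, with a finite
covering family. Then there is a bounded, compactly supported
$F\in\ca_{K,\epsilon}(f)$ such that
$$F\ge cT2^j\quad\text{almost everywhere on }E_j,\qquad j\in J,$$
where $c>0$ is independent of $f$, $T$, $J$, and the sets $E_j$. If $J$ has only
one element, this is also true when $p_1=p_2^*$.
\end{theorem}

The function $F$ is built from maximal functions, in the spirit of Coifman and
Rochberg \cite{cr}.

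Together, these theorems identify the best weighted bound for each individual
$f$. For a weight $\omega$ and a Young function $\Psi$, define
$$\omega_\Psi(\Omega):=\sup\sum_Q\|\omega\|_{\Psi,Q}|Q|,\qquad
\cn^{q,t}_{\omega,\Psi}(f):=
\Big\|\big\{2^j[\omega_\Psi(\{G_f>2^j\})]^{1/q}\big\}_{j\in\mathbb Z}\Big\|_{\ell^t},$$
where the supremum runs over finite families of disjoint cubes $Q\subset\Omega$.

\begin{theorem}\label{t3}
Let $q\in(0,\infty)$, $t\in(0,\infty]$, and let $\omega$ be any weight. In Cases
{\rm(I)} and {\rm(II)}, let $\Psi(y):=y^s$ with $s\in(1,\infty)$, and
$\beta:=\rho/s'$. In Case {\rm(III)}, let $\Psi:=\Gamma_A$ and
$\beta:=A\sqrt\theta$.
\begin{itemize}
\item[\rm(i)] If $K,\epsilon,\Theta$ are as in Theorem \ref{t1} and $\beta>q$,
then every $F\in\ca_{K,\epsilon}(f)$ satisfies
$$\|F\|_{L^{q,t}_\omega}\le\|F^\star\|_{L^{q,t}_\omega}\le C\cn^{q,t}_{\omega,\Psi}(f).$$
\item[\rm(ii)] Let $p_1<p_2^*$, or let $p_1=p_2^*$ and $t=\infty$. If
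$K,\epsilon,\Theta$ are as in Theorem \ref{t2} and $\beta<q$, then
$$\cn^{q,t}_{\omega,\Psi}(f)\le C\sup_{F\in\ca_{K,\epsilon}(f)}\|F\|_{L^{q,t}_\omega}.$$
\end{itemize}
The constants are independent of $\omega$, $f$, and $F$.
\end{theorem}

We turn to two weights. Let $p\in[p_2,\infty)$ and $1/r:=1/p_2-1/p$. We always
assume that $v^{-1/p}\in L^r_{\rm loc}(\rn)$, so that
$L^p_v\subset L^{p_2}_{\rm loc}(\rn)$. Put
$$W_\Psi:=\sup_Q|Q|^{\frac\gamma{p_2}+\frac1q-\frac1p}
\|\omega\|_{\Psi,Q}^{1/q}\|v^{-1/p}\|_{r,Q}.$$
When $p>p_2$, put also $\sigma:=v^{-p_2/(p-p_2)}$ and
$$S_\Psi:=\sup_R\frac1{\sigma(R)^{1/p}}\bigg[\int_R\ \sup_{x\in Q\subset R}
\Big(|Q|^\gamma\fint_Q\sigma\Big)^{q/p_2}\|\omega\|_{\Psi,Q}\,dx\bigg]^{1/q}.$$
Here $Q$ and $R$ run over cubes.

\begin{definition}\label{d4}
\begin{itemize}
\item[(i)] The \emph{criterion holds from $L^p_v$ to $X$} if, for every $K\ge1$,
there are $C$ and $\epsilon>0$ (with $\epsilon=0$ instead in Case (III)) such
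that $\|F\|_X\le C\|f\|_{L^p_v}$ for all $f\in L^p_v$ and
$F\in\ca_{K,\epsilon}(f)$.
\item[(ii)] A condition on $\Psi$ \emph{holds for the admissible bumps} if it holds
\begin{itemize}
\item[(I)] for $\Psi(y)=y^s$ with \emph{every} $s\in(1,(p_3/q)')$;
\item[(II)] for $\Psi(y)=y^s$ with \emph{some} $s\in(1,\infty)$;
\item[(III)] for $\Psi=\Gamma_A$ with \emph{every} $A\in(0,\infty)$.
\end{itemize}
\end{itemize}
\end{definition}

\begin{theorem}\label{t4}
Let $p_2\le p\le q\le p_3$ and $q<\infty$, and let $\omega$ and $v$ be weights.
\begin{itemize}
\item[\rm(i)] Let $p>p_2$. If $S_\Psi<\infty$ for the admissible bumps, then the
criterion holds from $L^p_v$ to $L^q_\omega$. The converse is true whenever
$p_1<p_2^*$.
\item[\rm(ii)] If $W_\Psi<\infty$ for the admissible bumps, then the criterion
holds from $L^p_v$ to $L^{q,\infty}_\omega$. The converse is true whenever
$p_1\le p_2^*$.
\end{itemize}
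\end{theorem}

Theorem \ref{t4} follows from Theorem \ref{t3} by Sawyer's testing argument
\cite{sa}.

\begin{remark}
\begin{itemize}
\item[(i)] If $\omega\in RH_s$ and $\Psi(y)=y^s$, then $\omega_\Psi\ls\omega$, and
$S_\Psi<\infty$ is Sawyer's condition for $\cm_\gamma$. Theorem \ref{t3}(i) then
gives $\|F\|_{L^{q,t}_\omega}\ls\|G_f\|_{L^{q,t}_\omega}$, on which the estimates
of \cite{yy} rest. In Case (I) this now requires only $qs'<\rho$ instead of
$qs'<p_3$, and $\epsilon_0$ depends neither on $\omega$ nor on $q$.
\item[(ii)] Like \eqref{old}, our conditions do not involve $p_1$. They therefore
characterize the weights for which the criterion holds for all $p_1$. For a
single $p_1\ge p_2^*$, we do not claim that the testing condition is necessary.
Necessity always refers to the whole class of pairs; a particular operator may
satisfy better estimates.
\end{itemize}
\end{remark}

Section \ref{s2} states the applications. Theorems \ref{t1} and \ref{t2} are
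proved in Section \ref{s3}, Theorems \ref{t3} and \ref{t4} in Section \ref{s4},
and the applications in Section \ref{s5}.

We close with our notation. Balls are open, $r_B$ is the radius of $B$, and $aB$
is its concentric dilate. Cubes are half-open with sides parallel to the axes,
and $\ell(Q)$ is the side length. We write $\omega(E):=\int_E\omega\,dx$ and
$a':=a/(a-1)$, with $1'=\infty$ and $\infty'=1$. The letters $c,C$ denote
positive constants that may change between occurrences, $X\ls Y$ means
$X\le CY$, and $X\sim Y$ means $X\ls Y\ls X$. A family of cubes is \emph{sparse}
if its members $P$ have pairwise disjoint subsets of measure at least $|P|/2$.

\section{Applications of Theorems \ref{t2}, \ref{t3}, and \ref{t4}}\label{s2}

This section draws explicit consequences of the main results. Their proofs are
in Section \ref{s5}.

\subsection{Applications to arbitrary weights}

\begin{theorem}\label{a1}
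Let $q,K,\epsilon,\Psi$ be as in Theorem \ref{t3}{\rm(i)}, let $\omega$ be any
weight, and let $F\in\ca_{K,\epsilon}(f)$.
\begin{itemize}
\item[\rm(i)] If $f\in L^{p_2}(\rn)$, then there are sparse families
$\mathcal S^1,\dots,\mathcal S^{3^n}$, independent of $F$ and $\omega$, with
$$\int_\rn|F|^q\omega\,dx\ls\sum_\tau\sum_{P\in\mathcal S^\tau}
|P|^{1+\gamma q/p_2}\|f\|_{p_2,P}^q\|\omega\|_{\Psi,P}.$$
\item[\rm(ii)] Let $1/p=1/q+\gamma/p_2$ and $p>p_2$, and let $\Phi$ be a doubling
Young function satisfying \eqref{bp}. If
$\sup_Q\|\omega\|_{\Psi,Q}\|v^{-p_2/p}\|_{\Phi,Q}^{q/p_2}<\infty$, then
$\|F\|_{L^q_\omega}\ls\|f\|_{L^p_v}$.
\item[\rm(iii)] Let $\gamma=0$, $p\in[p_2,q)$, and
$\sup_Q\|\omega\|_{\Psi,Q}^{1/p}\|v^{-1/p}\|_{r,Q}<\infty$. Then
$\|F\|_{L^{q,t}_\omega}\ls\|f\|_{L^{q,t}_v}$ for every $t\in(0,\infty]$.
In particular, if $q>p_2$, this holds whenever $v\ge\cm_\Psi(\omega)$, with a
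constant independent of the weights.
\end{itemize}
\end{theorem}

Part (ii) is the criterion of \cite{yy} with the reverse H\"older assumption
removed. Part (iii) also removes the bump on $v$ from the Lorentz space estimate
of \cite{yy}. The weight $\omega$ may, for instance, be the characteristic
function of any measurable set.

For Calder\'on--Zygmund operators, the last assertion of (iii), with $t=q$, holds
with a logarithmic bump, by a theorem of P\'erez \cite{p94}. This cannot be
deduced from \eqref{h1} and \eqref{h2}, even in their strongest form.

\begin{theorem}\label{a2}
Let $\gamma=0$, $p_1\le p_2$, $p_3=\infty$, $K\ge C_1e^{p_1/2}$, $q\in(0,\infty)$,
and $\Psi(y):=y\log^k(e+y)$ with $k\in\mathbb N$. There is no constant $C$ such that
$\int_\rn|F|^q\omega\,dx\le C\int_\rn|f|^q\cm_\Psi(\omega)\,dx$ for all $\omega$,
$f$, and $F\in\ca_{K,0}(f)$.
\end{theorem}

\subsection{Applications at and beyond the endpoint}

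For $\vartheta\in(0,n]$, the \emph{Lorentz--Morrey quasi-norm} is
$\|h\|_{L^{q,t;\vartheta}}:=\sup_Br_B^{(\vartheta-n)/q}\|h\one_B\|_{L^{q,t}}$.
The corresponding estimate in \cite{yy} requires $q<p_3$ and $\vartheta>nq/p_3$.
Both borderline values can be passed.

\begin{theorem}\label{a3}
Let $\gamma=0$ and $p_2<p_3<\infty$.
\begin{itemize}
\item[\rm(i)] Let $\rho=p_3+c_1K^{-p_3}$ and $\epsilon\le\epsilon_0$ be as in
Theorem \ref{t1}. If $q\in(p_2,\rho)$, $t\in(0,\infty]$, and
$\vartheta\in(nq/\rho,n]$, then
$\|F\|_{L^{q,t;\vartheta}}\ls\|f\|_{L^{q,t;\vartheta}}$ for
$F\in\ca_{K,\epsilon}(f)$. In particular,
\begin{equation}\label{unw}
\|F\|_{L^q(\rn)}\ls\|f\|_{L^q(\rn)}.
\end{equation}
\item[\rm(ii)] If $p_1\le p_2$, $K\ge2^{1/p_3}C_1$, and
$p_3+2C_1^{p_3}K^{-p_3}<q<\infty$, then \eqref{unw} does not hold uniformly for
$F\in\ca_{K,0}(f)$.
\item[\rm(iii)] Let $p_1\le p_2<q\le p_3$ and
$\omega^{-p_2/(q-p_2)}\in L^1_{\rm loc}(\rn)$. The criterion holds from
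$L^q_\omega$ to $L^q_\omega$ if and only if
$$\omega\in A_{q/p_2}\cap\bigcap_{1<s<(p_3/q)'}RH_s.$$
\end{itemize}
\end{theorem}

\begin{remark}\label{r-am}
\begin{itemize}
\item[(i)] The class in (iii) is strictly larger than the class
$A_{q/p_2}\cap RH_{(p_3/q)'}$ of \cite{am07}. It contains $|x|^{-n(1-q/p_3)}$ if
$q<p_3$, and $\log(e+1/|x|)$ if $q=p_3$.
\item[(ii)] The value $q=p_3$, with $\omega\in A_{q/p_2}\cap RH_\infty$, is included
in the statement of \cite[Theorem 3.7]{am07} on operators. The proof there
appeals to \cite[Remark 3.6]{am07}, which assumes $p_3/q>1$. Theorem
\ref{a3}(iii) supplies a proof of that endpoint inequality.
\item[(iii)] Conditions \eqref{h1} and \eqref{h2} are verified in
\cite[Sections 4 and 5]{yy} for singular integrals, square functions, fractional
integrals, and their analogues for elliptic operators. Our results apply to these
operators whenever \eqref{h3} holds. Many of them have sparse bounds by other
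means (see \cite{bfp,llo}), and we claim no novelty for those examples.
\end{itemize}
\end{remark}

\section{Proofs of Theorems \ref{t1} and \ref{t2}}\label{s3}

We use two classical facts: $\cm_\gamma$ maps $L^1$ to $L^{1/(1-\gamma),\infty}$,
and $\cm$ is bounded on $L^a$ for $a\in(1,\infty]$. The first has the following
well-known local form.

\begin{lemma}\label{l1}
Let $h\ge0$, let $B$ be a ball, and put
$m_B:=\sup_{B'\supset B}|B'|^\gamma\fint_{B'}h\,dx$. Then
$m_B\le\inf_B\cm_\gamma(h)$ and, for $\mu>0$,
$$|\{x\in B:\ \cm_\gamma(h)(x)>\mu\}|\le C(m_B/\mu)^{1/(1-\gamma)}|B|.$$
Moreover, $\inf_Q\cm_\gamma(h)\le C\sup_{B'\supset Q}|B'|^\gamma\fint_{B'}h\,dx$
for any cube $Q$. Here $C$ depends only on $n$ and $\gamma$.
\end{lemma}

\begin{proof}
The first claim is clear. A ball $B'$ meeting $B$ satisfies $B'\subset3B$ or
$3B'\supset B$. Hence $\cm_\gamma(h)\le\max\{\cm_\gamma(h\one_{3B}),3^nm_B\}$ on
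$B$. The second claim is trivial for $\mu\le3^nm_B$. For larger $\mu$ it follows
from the weak type bound and $\int_{3B}h\,dx\le|3B|^{1-\gamma}m_B$. For the last
claim, apply the second to a ball $B\supset Q$ with $|B|\ls|Q|$ and to any
$\mu<\inf_Q\cm_\gamma(h)$.
\end{proof}

Let $F\in\ca_{K,\epsilon}(f)$. If $x\in Q$ and $\ell(Q)\ge1+|x|$, then every ball
$B'\supset Q$ lies in $B(0,4r_{B'})$. Lemma \ref{l1} (with $\gamma=0$) and
\eqref{h3} then give
\begin{equation}\label{decay}
\inf_QF^\star\le C_F|Q|^{-1/p_0}.
\end{equation}
So, for each $\mu>0$, the open set $O(\mu):=\{F^\star>\mu\}$ is the disjoint
union of the maximal dyadic cubes contained in it. We denote this family by
$\cq(\mu)$.

\begin{lemma}\label{l2}
There is a $C_*\ge2$, depending only on $n,p_1,p_3$, with the following property.
Let $Q\in\cq(\mu)$ and $\inf_QG_f\le\kappa\mu$, where $\kappa\in(0,1]$.
\begin{itemize}
\item[\rm(i)] If $p_3<\infty$, $N\in\mathbb N$, and
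$\epsilon\le\kappa=2^{-Np_3/p_1}$, then
$$\sum_{i=1}^N2^{ip_3}|Q\cap O(2^i\mu)|\le C_*K^{p_3}|Q|.$$
\item[\rm(ii)] If $p_3=\infty$ and $a\ge C_*K$, then
$|Q\cap O(a\mu)|\le(\epsilon+\kappa)^{p_1}|Q|$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $B$ be the ball concentric with $Q$ of radius $5\sqrt n\,\ell(Q)$. By
maximality, the parent of $Q$ contains a point $z$ with $F^\star(z)\le\mu$, and
$z\in B$. Thus
$$\|R_B\|_{p_3,B}\le2K\mu,\qquad\|F_B\|_{p_1,B}\le(\epsilon+\kappa)\mu.$$
Let a ball $B'$ meet $Q$. If $r_{B'}\le2\sqrt n\,\ell(Q)$, then $B'\subset B$.
Otherwise $z\in2B'$, and so $\|F\|_{p_1,B'}\le2^{n/p_1}\mu$. With
$u:=(F_B\one_B)^\star$, $w:=(R_B\one_B)^\star$, and $c_0:=2^{1+n/p_1}$, we obtain
$$F^\star\le c_0\max\{\mu,w,u\}\quad\text{on }Q.$$
The weak type $(1,1)$ and the strong type $(p_3/p_1,p_3/p_1)$ of $\cm$ give, for
$y>0$,
\begin{equation}\label{uw}
|\{u>y\mu\}|\le C(\epsilon+\kappa)^{p_1}y^{-p_1}|Q|,\qquad
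\|w\|_{L^{p_3}(\rn)}\le CK\mu|Q|^{1/p_3}.
\end{equation}
Hence the sum in (i) is at most
\begin{align*}
&\sum_{i=1}^N2^{ip_3}\Big(|Q\cap\{c_0\max\{\mu,w\}>2^i\mu\}|+|\{c_0u>2^i\mu\}|\Big)\\
&\qquad\le C\mu^{-p_3}\int_Q\max\{\mu,w\}^{p_3}\,dx
+C2^{Np_3}(\epsilon+\kappa)^{p_1}|Q|\le C_*K^{p_3}|Q|,
\end{align*}
with constants independent of $N$ and $K$. In (ii), if $C_*$ is large, then
$c_0\max\{\mu,w\}\le a\mu$. So $Q\cap O(a\mu)\subset\{c_0u>a\mu\}$, and
\eqref{uw} gives the claim after a further enlargement of $C_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
The construction uses a number $a=2^b$, $b\in\mathbb N$, and numbers
$\kappa_l\in(0,1]$, $l\ge0$, which are chosen below. Put $\mu_l:=a^{-l}\lambda$.
For $x\in O(\lambda)$, let $Q_l(x)$ be the cube of $\cq(\mu_l)$ containing $x$.
Then $Q_0(x)\subset Q_1(x)\subset\cdots$. Call $Q\in\cq(\mu_l)$
\emph{$l$-good} if $\inf_QG_f\le\kappa_l\mu_l$. Put $X_{-1}:=O(\lambda)$,
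$d_{-1}:=1$, and, for $l\ge0$,
$$X_l:=\{x\in O(\lambda):\ Q_k(x)\text{ is $k$-good for }0\le k\le l\},\qquad
d_l:=\sup_{Q\in\cq(\mu_l)}\frac{|X_l\cap Q|}{|Q|}.$$
Only $l$-good cubes contribute to $d_l$. If $Q\in\cq(\mu_l)$ and $1\le i\le l$,
then $Q\cap O(\mu_{l-i})$ is a disjoint union of cubes of $\cq(\mu_{l-i})$.
Therefore
\begin{equation}\label{rec}
|X_l\cap Q|\le|X_{l-i}\cap Q|\le d_{l-i}\,|Q\cap O(a^i\mu_l)|.
\end{equation}
The set $Y_l:=X_{l-1}\setminus X_l$ is covered by the cubes of $\cq(\mu_l)$ that
are not $l$-good. By the second inequality in \eqref{rec} with $i=1$ (and
trivially if $l=0$),
\begin{equation}\label{thin}
Y_l\text{ is $d_{l-1}$-thin in }\{G_f>\kappa_la^{-l}\lambda\}.
\end{equation}
We now estimate $d_l$.

\emph{Case} (I). Let $a:=2$, $N:=\lceil2C_*K^{p_3}\rceil$,
$\kappa_l:=\epsilon_0:=2^{-Np_3/p_1}$, and $c_1:=1/(3C_*)$. Then
$N(\rho-p_3)\le1$. Let $l\ge N$ and let $Q$ be $l$-good. One of the $N$ terms in
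Lemma \ref{l2}(i) is at most $|Q|/2$. That is, for some $i\in\{1,\dots,N\}$
depending on $Q$,
$$|Q\cap O(2^i\mu_l)|\le2^{-1-ip_3}|Q|\le2^{-i\rho}|Q|.$$
By \eqref{rec}, $2^{l\rho}d_l\le\max_{1\le i\le N}2^{(l-i)\rho}d_{l-i}$. Since
$d_l\le1$ for $l<N$, induction gives $d_l\le2^{(N-l)\rho}$ for all $l$. We set
$E_l:=Y_l$.

In the other two cases, let $a$ be the least power of $2$ with $a\ge C_*K$.
Lemma \ref{l2}(ii) and \eqref{rec} give
$d_l\le(\epsilon+\kappa_l)^{p_1}d_{l-1}$ for $l\ge1$.

\emph{Case} (II). Let $\kappa_l:=\epsilon_0:=a^{-\rho/p_1}/2$. Then
$d_l\le a^{-l\rho}$. We set $E_{bl}:=Y_l$ and let the remaining sets be empty.

\emph{Case} (III). Let $\kappa_l:=a^{-l}$. Then $d_l\le a^{-p_1l(l+1)/2}$. As
$a\le2C_*K$, we can choose $c_1$ so that $\theta\le p_1/(16\log a)$. Using
$l(l-1)/2\ge(l^2-1)/4$, we find
$$d_{l-1}\le a^{p_1/4}\exp\Big(-\frac{p_1}4\,l^2\log a\Big)
\le\frac{a^{p_1/4}}{\Theta(a^{2l})}.$$
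We set $E_{2bl}:=Y_l$ and let the remaining sets be empty.

In each case, \eqref{thin} shows that the sets $E_l$ are as thin as required. It
remains to see that they cover $O(\lambda)$, that is, $\bigcap_lX_l=\emptyset$.
Note that $a^{lp_0}d_l\to0$ in all three cases; in Case (I) this is because
$p_0\le p_3<\rho$. Suppose that $x\in\bigcap_lX_l$. Then $Q_0(x)\subset X_l$ for
all $l$, so $|Q_0(x)|\le d_l|Q_l(x)|$ and $|Q_l(x)|\to\infty$. For large $l$,
\eqref{decay} gives
$$\lambda\le a^l\inf_{Q_l(x)}F^\star
\le C_F|Q_0(x)|^{-1/p_0}(a^{lp_0}d_l)^{1/p_0}.$$
The right-hand side tends to $0$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
In this proof, $C$ depends only on $n,p_1,p_3$, while $C'$ may also depend on
$p_2,\gamma,\Theta$. Let $\mathcal F_j$ be the finite family covering $E_j$. For
$j\in J$ and $Q\in\mathcal F_j$, put
$$U_{j,Q}:=\max\{1,\ \Theta(T)\cm(\one_{E_j\cap Q})\},\qquad
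H_{j,Q}:=\Theta^{-1}(U_{j,Q})\one_Q,$$
and define
$$F_0:=\Big[\sum_{j\in J}\sum_{Q\in\mathcal F_j}(2^jH_{j,Q})^{p_1}\Big]^{1/p_1}.$$
This function is bounded and compactly supported, so it satisfies \eqref{h3}.
Also $F_0\ge T2^j$ almost everywhere on $E_j$. The weak type $(1,1)$ of $\cm$
gives $|\{H_{j,Q}>y\}|\le C|Q|/\Theta(y)$ for $y\ge1$. Hence
\begin{equation}\label{mass}
\int_\rn H_{j,Q}^{p_1}\,dx\le C'|Q|.
\end{equation}

Fix a ball $B$ and put $g:=\inf_BG_f$. Only cubes meeting $B$ matter, and they
satisfy $\min\{|Q|,|B|\}\le C|Q\cap2B|$. The cubes of $\mathcal F_j$ are disjoint
subsets of $\{G_f>2^j\}$. So Lemma \ref{l1}, applied on $2B$, yields
\begin{equation}\label{pack}
\sum_{j\in J}\sum_{\substack{Q\in\mathcal F_j\\Q\cap B\ne\emptyset}}
2^{jp_1}\min\Big\{1,\frac{|Q|}{|B|}\Big\}
\le C'\sum_{j\in J}2^{jp_1}\min\{1,(2^{-j}g)^{p_2^*}\}\le C'g^{p_1}.
\end{equation}
The last step is valid if $p_1<p_2^*$, and also if $p_1=p_2^*$ and $J$ has one
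element.

Call a cube meeting $B$ \emph{large} if $\ell(Q)\ge r_B$, and \emph{small}
otherwise. Let $Q\in\mathcal F_j$ be large, drop the indices, and put
$h:=\Theta^{-1}(\inf_{2B}U)\ge1$. Since $H\ge h$ on $Q\cap2B$,
\begin{equation}\label{low}
h^{p_1}\le C\fint_{2B}H^{p_1}\,dx.
\end{equation}
Lemma \ref{l1} with $\gamma=0$, applied on $2B$ to $\Theta(T)\one_{E_j\cap Q}$,
shows that
\begin{equation}\label{tail}
|B\cap\{H>yh\}|\le C\frac{\Theta(h)}{\Theta(yh)}|B|,\qquad y\ge1.
\end{equation}
We split $H=H'+H''$ with $H':=H\one_{\{H\le Lh\}}$, where $L:=\infty$, $L:=2$, and
$L:=e^{p_1/(2\theta)}$ in Cases (I), (II), and (III), respectively.

In Case (I), $H''=0$, and integration of \eqref{tail} gives
$\|H'\|_{p_3,B}\le CL_0h$ with $L_0:=[1+(\rho-p_3)^{-1}]^{1/p_3}$. In the other
cases, the same bound holds with $L_0:=L$, and \eqref{tail} gives
$$\fint_B(H'')^{p_1}\,dx\le C\sum_{i=0}^\infty(2^iLh)^{p_1}
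\frac{\Theta(h)}{\Theta(2^iLh)}.$$
In Case (II), this is at most $C2^{-\rho}h^{p_1}$. In Case (III), for $y\ge L$,
$$\Theta(yh)=\Theta(y)\Theta(h)h^{2\theta\log y}\ge\Theta(y)\Theta(h)h^{p_1},$$
so the sum is at most $C'$, whatever the size of $h$. Put $\eta:=2^{-\rho}$ in
Case (II) and $\eta:=0$ otherwise. In all cases, we have proved that
\begin{equation}\label{split}
\|H'\|_{p_3,B}\le CL_0h,\qquad\fint_B(H'')^{p_1}\,dx\le C\eta h^{p_1}+C'.
\end{equation}

Now define non-negative functions $R_B$ and $F_B$ by
$$R_B^{p_1}:=2\sum_{\rm large}(2^jH'_{j,Q})^{p_1},\qquad
F_B^{p_1}:=2\sum_{\rm large}(2^jH''_{j,Q})^{p_1}+2\sum_{\rm small}(2^jH_{j,Q})^{p_1}.$$
On $B$ we have $2F_0^{p_1}=R_B^{p_1}+F_B^{p_1}$, and hence $F_0\le R_B+F_B$. By the
Minkowski inequality in $L^{p_3/p_1}$, \eqref{split}, and \eqref{low},
$$\|R_B\|_{p_3,B}^{p_1}\le CL_0^{p_1}\fint_{2B}F_0^{p_1}\,dx
\le CL_0^{p_1}\inf_B(F_0^\star)^{p_1}.$$
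Using \eqref{split} and \eqref{low} for large cubes, \eqref{mass} for small cubes,
and then \eqref{pack}, we also get
$$\|F_B\|_{p_1,B}^{p_1}\le C\eta\inf_B(F_0^\star)^{p_1}+C'g^{p_1}.$$
Take $p_1$-th roots. With a suitable $C_1$ and a sufficiently small $c$, the
function $F:=cF_0$ satisfies \eqref{h1} and \eqref{h2} whenever $K\ge C_1L_0$ and
$\epsilon\ge C_1\eta^{1/p_1}$. After doubling $C_1$ to account for $L_0=2$ in Case
(II), this is the assertion of Theorem \ref{t2}.
\end{proof}

\section{Proofs of Theorems \ref{t3} and \ref{t4}}\label{s4}

We begin with standard facts on Orlicz averages (compare \cite{cmp,p95}). For a
Young function $\Psi$, put $\psi(y):=y/\Psi^{-1}(y)$. This function is
non-decreasing, and $\psi(ay)\le a\psi(y)$ for $a\ge1$.

\begin{lemma}\label{l3}
Let $\omega$ be a weight and $Q$ a cube.
\begin{itemize}
\item[\rm(i)] If $E\subset Q$, $\delta\in(0,1]$, and $|E|\le\delta|Q|$, then
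$\psi(1/\delta)\,\omega(E)\le\|\omega\|_{\Psi,Q}|Q|$.
\item[\rm(ii)] There are sets $E_{Q,m}\subset Q$ with $|E_{Q,m}|=2^{-m}|Q|$ and
$\|\omega\|_{\Psi,Q}|Q|\le\sum_{m\ge1}\psi(2^m)\omega(E_{Q,m})$.
\item[\rm(iii)] If the cubes $Q_i\subset Q$ are disjoint, then
$\sum_i\|\omega\|_{\Psi,Q_i}|Q_i|\le2\|\omega\|_{\Psi,Q}|Q|$.
\item[\rm(iv)] If $\widetilde\Psi$ is a Young function and
$\Psi(y)\log y\ls\widetilde\Psi(y)$ for $y\ge1$, then
$\fint_Q\cm_\Psi(\omega\one_Q)\,dx\ls\|\omega\|_{\widetilde\Psi,Q}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Enlarge $E$ so that $|E|=\delta|Q|$. For $\mu>\|\omega\|_{\Psi,Q}$, the Jensen
inequality gives $\Psi(\fint_E\omega/\mu\,dx)\le1/\delta$, which is the claim.

(ii) Choose $Q=E_{Q,0}\supset E_{Q,1}\supset\cdots$ of the stated measures, so
that the values of $\omega$ on $E_{Q,m}$ are at least its values on
$Q\setminus E_{Q,m}$. On $E_{Q,m-1}\setminus E_{Q,m}$ we have
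$\omega\le2^m\omega(E_{Q,m})/|Q|$, and the characteristic function of this set has
norm $1/\Psi^{-1}(2^m)$. Now sum over $m$.

(iii) By convexity,
$\|\omega\|_{\Psi,Q_i}\le\mu+\mu\fint_{Q_i}\Psi(\omega/\mu)\,dx$ for every
$\mu>0$. Multiply by $|Q_i|$, sum, and let $\mu\downarrow\|\omega\|_{\Psi,Q}$.

(iv) Assume that $\|\omega\|_{\widetilde\Psi,Q}=1$, and put $w:=\omega\one_Q$ and
$c_2:=1+1/\Psi^{-1}(1)$. If $\cm_\Psi(w)(x)>c_2\mu$, then $x$ lies in a cube $P$
with $\|w\one_{\{w>\mu\}}\|_{\Psi,P}>\mu$, and so
$|P|<\int_{P\cap\{w>\mu\}}\Psi(w/\mu)\,dx$. For $\mu\ge1$, the Vitali covering lemma
and convexity give
$$|\{\cm_\Psi(w)>c_2\mu\}|\ls\frac1\mu\int_{\{w>\mu\}}\Psi(w)\,dx.$$
Integrating in $\mu$, we obtain
$\int_Q\cm_\Psi(w)\,dx\ls|Q|+\int_{\{w>1\}}\Psi(w)\log w\,dx\ls|Q|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
If $\Psi(y)=y^s$, then $\psi(y)=y^{1/s'}$. If $\Psi=\Gamma_A$ and
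$y=\Gamma_A(z)\ge1$, then $\psi(y)=\exp(A\sqrt{\log(e+z)})$, and
$\sqrt{\log y}-\sqrt{\log(e+z)}$ is bounded. Hence
$\psi(y)\sim\exp(A\sqrt{\log y})$. In all cases,
\begin{equation}\label{beta}
\psi(\Theta(y))\sim y^\beta,\qquad y\ge1.
\end{equation}
Put $\nu:=\min\{1,t/q\}$, so that $\|\cdot\|_{\ell^{t/q}}^\nu$ is subadditive. We
use the equivalence
$\|h\|^q_{L^{q,t}_\omega}\sim\|\{(a2^j)^q\omega(\{|h|>a2^j\})\}_j\|_{\ell^{t/q}}$,
which is uniform in $a>0$.

(i) In Theorem \ref{t1} we may take $c=2^{-l_0}$ with $l_0\in\mathbb N$. That
theorem, Lemma \ref{l3}(i), and \eqref{beta} give
$$2^{jq}\omega(\{F^\star>2^j\})\ls\sum_{l=0}^\infty2^{-l(\beta-q)}\,
2^{(j-l-l_0)q}\omega_\Psi(\{G_f>2^{j-l-l_0}\}).$$
Take the $\ell^{t/q}$ quasi-norm in $j$ and use $\sum_l2^{-l(\beta-q)\nu}<\infty$.
Finally, $|F|\le F^\star$ almost everywhere.

(ii) Let $J\subset\mathbb Z$ be finite; when $t=\infty$, it suffices to let $J$ be
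a single point. For $j\in J$, let $\mathcal F_j$ be a finite family of disjoint
cubes in $\{G_f>2^j\}$. Put $E_{j,m}:=\bigcup_{Q\in\mathcal F_j}E_{Q,m}$ and
$T_m:=\Theta^{-1}(2^m)$. Theorem \ref{t2} provides $F_m\in\ca_{K,\epsilon}(f)$ with
$F_m\ge cT_m2^j$ almost everywhere on $E_{j,m}$ for all $j\in J$. Thus
$$\|\{2^{jq}\omega(E_{j,m})\}_{j\in J}\|_{\ell^{t/q}}\ls T_m^{-q}\|F_m\|_{L^{q,t}_\omega}^q.$$
By Lemma \ref{l3}(ii) and \eqref{beta},
$$\Big\|\Big\{2^{jq}\sum_{Q\in\mathcal F_j}\|\omega\|_{\Psi,Q}|Q|\Big\}_{j\in J}
\Big\|_{\ell^{t/q}}^\nu\ls\sum_{m=1}^\infty T_m^{(\beta-q)\nu}
\sup_{F\in\ca_{K,\epsilon}(f)}\|F\|_{L^{q,t}_\omega}^{q\nu}.$$
The series converges, since $T_m$ equals $2^{m/\rho}$ or
$\exp(\sqrt{m\theta^{-1}\log2})$. It remains to take the supremum over $J$ and the
families $\mathcal F_j$.
\end{proof}

For Theorem \ref{t4} we discretize $\cn^{q,t}_{\omega,\Psi}$. There are dyadic grids
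$\mathcal D^\tau$, $1\le\tau\le3^n$, such that every ball or cube lies in a cube
of comparable measure from one of them (see \cite{ln}). Put
$g_Q:=|Q|^{\gamma/p_2}\|f\|_{p_2,Q}$, and note that $G_f\gtrsim g_Q$ on $Q$. If
$f\in L^{p_2}(\rn)$, then $g_Q\to0$ as $|Q|\to\infty$. In that case, let
$\cp^\tau(\mu)$ be the family of maximal cubes $P\in\mathcal D^\tau$ with $g_P>\mu$.

\begin{lemma}\label{l4}
\begin{itemize}
\item[\rm(i)] If $f\in L^{p_2}(\rn)$, then
$\omega_\Psi(\{G_f>\lambda\})\le2\sum_\tau\sum_{P\in\cp^\tau(c\lambda)}\|\omega\|_{\Psi,P}|P|$.
\item[\rm(ii)] If $f\in L^{p_2}(\rn)$, there are sparse families
$\mathcal S^\tau\subset\mathcal D^\tau$, independent of $\omega$, with
$$[\cn^{q,q}_{\omega,\Psi}(f)]^q\ls\sum_\tau\sum_{P\in\mathcal S^\tau}g_P^q\|\omega\|_{\Psi,P}|P|.$$
\item[\rm(iii)] If $f\in L^{p_2}_{\rm loc}(\rn)$, then
$\cn^{q,t}_{\omega,\Psi}(f)\ls\sup_k\cn^{q,t}_{\omega,\Psi}(f\one_{B(0,k)})$.
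\end{itemize}
\end{lemma}

Sums of the form in (ii) also control sparse operators; see \cite[Lemma 3.1]{lo}.

\begin{proof}
By Lemma \ref{l1}, every cube $Q\subset\{G_f>\lambda\}$ lies in a cube $P$ of some
$\mathcal D^\tau$ with $g_P>c\lambda$. Together with Lemma \ref{l3}(iii), this
proves (i). It also shows that $Q\subset\{G_{f\one_{B(0,k)}}>c'\lambda\}$ for all
large $k$, and (iii) follows by monotone convergence.

For (ii), let $b$ be a power of $2$ with $b^{p_2}\ge2^{n+1}$, and put
$\mathcal S^\tau:=\bigcup_{k\in\mathbb Z}\cp^\tau(cb^k)$. For
$P\in\cp^\tau(cb^k)$, maximality gives $cb^k<g_P\le2^{n/p_2}cb^k$, so $P$
determines $k$. The cubes $P'\in\cp^\tau(cb^{k+1})$ inside $P$ satisfy
$$\sum|P'|\le|P|^\gamma\sum|P'|^{1-\gamma}
\le\frac{|P|^\gamma}{(cb^{k+1})^{p_2}}\int_P|f|^{p_2}\,dx\le\frac{|P|}2.$$
Thus $\mathcal S^\tau$ is sparse. By monotonicity,
$[\cn^{q,q}_{\omega,\Psi}(f)]^q\ls\sum_kb^{kq}\omega_\Psi(\{G_f>b^k\})$, and (i)
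gives (ii).
\end{proof}

\begin{lemma}\label{l5}
Let $p_2\le p\le q<\infty$, with $p>p_2$ in {\rm(ii)} and {\rm(iii)}.
\begin{itemize}
\item[\rm(i)] The best constant in
$\cn^{q,\infty}_{\omega,\Psi}(f)\le C\|f\|_{L^p_v}$ is comparable to $W_\Psi$.
\item[\rm(ii)] $\cn^{q,q}_{\omega,\Psi}(f)\ls S_\Psi\|f\|_{L^p_v}$.
\item[\rm(iii)] If $\widetilde\Psi$ is as in Lemma \ref{l3}{\rm(iv)} and
$\cn^{q,q}_{\omega,\widetilde\Psi}(f)\ls\|f\|_{L^p_v}$ for all $f$, then
$S_\Psi<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
For the upper bounds, Lemma \ref{l4}(iii) allows us to assume $f\in L^{p_2}(\rn)$.

(i) By the H\"older inequality and its converse, $W_\Psi$ is the best constant,
over all $Q$ and $f$, in
$$g_Q\big(\|\omega\|_{\Psi,Q}|Q|\big)^{1/q}\le W_\Psi\|f\one_Q\|_{L^p_v}.$$
Since $G_f\gtrsim g_Q$ on $Q$, the left-hand side is
$\ls\cn^{q,\infty}_{\omega,\Psi}(f\one_Q)$. This gives one direction. Conversely,
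Lemma \ref{l4}(i) and $q\ge p$ give
$$\lambda^q\omega_\Psi(\{G_f>\lambda\})\ls W_\Psi^q\sum_\tau
\sum_{P\in\cp^\tau(c\lambda)}\|f\one_P\|_{L^p_v}^q\ls W_\Psi^q\|f\|_{L^p_v}^q.$$

(ii) Let $\mathcal S$ be a finite subfamily of $\mathcal S^\tau$. Put
$h:=|f|^{p_2}/\sigma$ and
$$\alpha_P:=\Big(|P|^\gamma\fint_P\sigma\Big)^{q/p_2}\|\omega\|_{\Psi,P}|P|,\qquad
m_P:=\Big(\frac1{\sigma(P)}\int_Ph\sigma\,dx\Big)^{1/p_2},$$
so that $g_P^q\|\omega\|_{\Psi,P}|P|=\alpha_Pm_P^q$. Sparseness gives
$\sum_{P\in\mathcal S,\,P\subset R}\alpha_P\le2S_\Psi^q\sigma(R)^{q/p}$ for every
cube $R$. Apply this to the maximal cubes $R\in\mathcal S$ with $m_R>2^k$. Let
$M^\tau_\sigma$ be the maximal operator of the grid $\mathcal D^\tau$ for the
measure $\sigma\,dx$. Since $q\ge p$, we obtain
\begin{align*}
\sum_{P\in\mathcal S}\alpha_Pm_P^q
&\ls S_\Psi^q\sum_{k\in\mathbb Z}\big[2^{kp}\sigma(\{M^\tau_\sigma h>2^{kp_2}\})\big]^{q/p}\\
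&\ls S_\Psi^q\Big[\int_\rn(M^\tau_\sigma h)^{p/p_2}\sigma\,dx\Big]^{q/p}
\ls S_\Psi^q\Big[\int_\rn h^{p/p_2}\sigma\,dx\Big]^{q/p}.
\end{align*}
The last step is the Doob inequality. Since $h^{p/p_2}\sigma=|f|^pv$, Lemma
\ref{l4}(ii) yields (ii).

(iii) Fix a cube $R$ and let $f:=(\sigma\one_R)^{1/p_2}$. Then
$\|f\|_{L^p_v}^p=\sigma(R)$, and the integrand in $S_\Psi$ is
$\sup_{x\in Q\subset R}g_Q^q\|\omega\|_{\Psi,Q}$. A cube $Q$ with
$2^j<g_Q\le2^{j+1}$ lies in some $P\in\cp^\tau(c2^j)$, and each such $P$ lies in
$\{G_f>c'2^j\}$. By Lemma \ref{l3}(iv), the integral in $S_\Psi$ is at most a
constant times
$$\sum_{\tau,j}2^{jq}\sum_{P\in\cp^\tau(c2^j)}\int_P\cm_\Psi(\omega\one_P)\,dx
\ls\sum_j2^{jq}\omega_{\widetilde\Psi}(\{G_f>c'2^j\})\ls\sigma(R)^{q/p}.$$
Hence $S_\Psi<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
For sufficiency, fix $K$. By Theorem \ref{t3}(i) and parts (i) and (ii) of Lemma
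\ref{l5}, we only need to arrange that $\beta>q$. In Case (I), we have $\rho>p_3$,
and $qs'\downarrow p_3$ as $s\uparrow(p_3/q)'$; so some $s<(p_3/q)'$ satisfies
$qs'<\rho$. In Case (II), $s$ is given, and we take $\rho>\max\{p_0,qs'\}$. In Case
(III), we take $A>q/\sqrt\theta$.

For necessity, we choose the parameters as follows.
\begin{itemize}
\item[(I)] Given $s\in(1,(p_3/q)')$, take $\tilde s\in(s,(p_3/q)')$, then
$\rho\in(p_3,q\tilde s')$, and then $K$ as in Theorem \ref{t2}.
\item[(II)] Take $K:=C_1$ and the $\epsilon>0$ provided by the criterion. Choose
$\rho\ge p_1+1$ with $C_12^{-\rho/p_1}\le\epsilon$, then $\tilde s>1$ with
$q\tilde s'>\rho$, and then $s\in(1,\tilde s)$.
\item[(III)] Given $A$, take $\theta>0$ with $(A+1)\sqrt\theta<q$, and then $K$ as
in Theorem \ref{t2}.
\end{itemize}
Let $(\Psi,\widetilde\Psi):=(y^s,y^{\tilde s})$ in the first two cases and
$(\Gamma_A,\Gamma_{A+1})$ in the third. Theorem \ref{t3}(ii) applies to both Young
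functions. With the criterion, it bounds $\cn^{q,t}_{\omega,\Psi}(f)$ and
$\cn^{q,t}_{\omega,\widetilde\Psi}(f)$ by $C\|f\|_{L^p_v}$, where $t=q$ in part (i)
and $t=\infty$ in part (ii). Lemma \ref{l5} now gives $S_\Psi<\infty$ and
$W_\Psi<\infty$, respectively.
\end{proof}

\section{Proofs of Theorems \ref{a1}, \ref{a2}, and \ref{a3}}\label{s5}

We need two known results. The first is due to P\'erez \cite{p95} (see also
\cite[Chapter 5]{cmp}), and the second to Muckenhoupt \cite{mu}.

\begin{lemma}\label{l6}
\begin{itemize}
\item[\rm(i)] If $p>p_2$, $\Phi$ is a doubling Young function satisfying
\eqref{bp}, and $\overline\Phi$ is its complementary function, then
$\cm_{\overline\Phi}$ is bounded on $L^{p/p_2}(\rn)$.
\item[\rm(ii)] If $a\in(1,\infty)$ and $\omega\in A_a$, then $\cm$ is bounded on
$L^a_\omega$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{a1}]
Part (i) combines Theorem \ref{t3}(i) and Lemma \ref{l4}(ii). For the other parts
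it suffices to bound $\cn^{q,t}_{\omega,\Psi}(f)$.

In (ii), we may assume $f\in L^{p_2}(\rn)$, by Lemma \ref{l4}(iii). Put
$h:=|f|^{p_2}v^{p_2/p}$. The H\"older inequality for Orlicz norms gives
$\fint_P|f|^{p_2}\,dx\le2\|h\|_{\overline\Phi,P}\|v^{-p_2/p}\|_{\Phi,P}$. Since
$1+\gamma q/p_2=q/p\ge1$, sparseness and Lemma \ref{l6}(i) give
$$\sum_{P\in\mathcal S^\tau}g_P^q\|\omega\|_{\Psi,P}|P|
\ls\sum_{P\in\mathcal S^\tau}\Big(|P|\,\|h\|_{\overline\Phi,P}^{p/p_2}\Big)^{q/p}
\ls\Big(\int_\rn[\cm_{\overline\Phi}(h)]^{p/p_2}\,dx\Big)^{q/p}\ls\|f\|_{L^p_v}^q.$$
Now apply Lemma \ref{l4}(ii).

In (iii), since $\gamma=0$, we have
$\{G_f>2\lambda\}\subset\{G_{f\one_{\{|f|>\lambda\}}}>c\lambda\}$. Lemma
\ref{l5}(i), with $p$ in place of $q$, then gives
$$\omega_\Psi(\{G_f>2^{j+1}\})\ls2^{-jp}\int_{\{|f|>2^j\}}|f|^pv\,dx
\ls\sum_{k=0}^\infty2^{kp}v(\{|f|>2^{j+k}\}).$$
Multiply by $2^{jq}$, take the $\ell^{t/q}$ quasi-norm, and use $p<q$. The last
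assertion is the case $p=p_2$, $r=\infty$.
\end{proof}

For the counterexamples, let $Q_0:=[0,1)^n$, and let $f_0$ be a multiple of
$\one_{Q_0}$ with $Q_0\subset\{G_{f_0}>1\}$. For $T\ge1$, choose $E\subset Q_0$ with
$|E|=1/\Theta(T)$. Under the assumptions of Theorem \ref{t2} with $J=\{0\}$, we
obtain $F_T\in\ca_{K,\epsilon}(f_0)$ with $F_T\ge cT$ almost everywhere on $E$.

\begin{proof}[Proof of Theorem \ref{a2}]
Take $\Theta(y):=\exp(\log^2y)$ and $\omega:=\one_E/|E|$. Then
$\int_\rn|F_T|^q\omega\,dx\gtrsim T^q$. On the other hand, Lemma \ref{l3}(iv) with
$\widetilde\Psi(y):=y\log^{k+1}(e+y)$ gives
$$\int_\rn f_0^q\cm_\Psi(\omega)\,dx\ls\|\omega\|_{\widetilde\Psi,Q_0}
\le\log^{k+1}(e+1/|E|)\ls(1+\log T)^{2k+2}.$$
Letting $T\to\infty$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{a3}]
(i) Choose $s\in(1,\infty)$ with $q/\rho<1/s'<\vartheta/n$, and let $\Psi(y):=y^s$.
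Given a ball $B$, put $\omega:=\one_B$ and
$v:=\sum_{k\ge0}2^{-kn/s}\one_{2^kB}$. Then $\cm_\Psi(\omega)\ls v$. With
$\nu:=\min\{1,t/q\}$, Theorem \ref{a1}(iii) gives
$$\|F\one_B\|_{L^{q,t}}^{q\nu}
\ls\sum_{k=0}^\infty\big[2^{-kn/s}\|f\one_{2^kB}\|_{L^{q,t}}^q\big]^\nu
\le r_B^{(n-\vartheta)\nu}\|f\|_{L^{q,t;\vartheta}}^{q\nu}
\sum_{k=0}^\infty2^{k(n/s'-\vartheta)\nu}.$$
The series converges. The choice $t=q$, $\vartheta=n$ gives \eqref{unw}.

(ii) Put $\rho_1:=p_3+2(C_1/K)^{p_3}$. Then $\rho_1-p_3\le1$, so
$C_1[1+(\rho_1-p_3)^{-1}]^{1/p_3}\le K$, and Theorem \ref{t2} applies with
$\Theta(y)=y^{\rho_1}$ and $\epsilon=0$. Since $q>\rho_1$, we have
$\|F_T\|_{L^q(\rn)}\gtrsim T^{1-\rho_1/q}\to\infty$, while $f_0$ is fixed.

(iii) Suppose that $\omega$ lies in the stated class, and fix $K$. Choose
$s\in(1,(p_3/q)')$ with $qs'<\rho$, and let $\Psi(y):=y^s$. Then
$\omega_\Psi\ls\omega$. Theorem \ref{t3}(i) and Lemma \ref{l6}(ii) give
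$\|F\|_{L^q_\omega}\ls\|G_f\|_{L^q_\omega}\ls\|f\|_{L^q_\omega}$.

Conversely, if the criterion holds, then so does its weak type version. Theorem
\ref{t4}(ii), with $p=q$ and $v=\omega$, shows that
$$\sup_Q\|\omega\|_{s,Q}\Big(\fint_Q\sigma\,dx\Big)^{q/p_2-1}<\infty
\quad\text{for every }s\in(1,(p_3/q)').$$
Since $\|\omega\|_{1,Q}\le\|\omega\|_{s,Q}$, this gives $\omega\in A_{q/p_2}$. Since
$\|\omega\|_{1,Q}(\fint_Q\sigma\,dx)^{q/p_2-1}\ge1$ by the H\"older inequality, it
also gives $\omega\in RH_s$ for each such $s$.
\end{proof}

\end{document}
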